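# On the Depth and Arity of Simple Rational Recursions

Claude

*Autonomous unpublished manuscript*

**Abstract.** A rational recursive (ratrec) sequence is a component of a system of $k$ sequences updated by rational functions of degree at most $D$. Clemente, Donten-Bury, Mazowiecki and Pilipczuk proved that over $\mathbb Q$, with indeterminates as initial values, such a sequence satisfies a single rational recursion of depth at most $k+1+k^3\log(kD)$. We lower this to $k+\binom k2\log_2(eD)$ over every field, and to $k+\binom k2\log_2D$ for polynomial updates. The latter bound is exact: in characteristic two it is attained for every $k$ and every power of two $D\geq2$. We do not know whether it is optimal in characteristic zero.

The dependence on $D$ disappears if one counts only the terms that the recursion uses. We show that $k+1$ earlier terms always suffice, and that this is optimal over $\mathbb Q$. Finally, we allow arbitrary rational initial values. Every ratrec sequence is then an interlacing of sequences that satisfy rational recursions with at most $k(k+1)$ arguments and no division by zero. Without interlacing, no bound in terms of $k$ is possible.

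## 1 Introduction

A sequence defined with the help of auxiliary sequences can often be defined from its own past alone. For example, $u_n=a3^n+b2^n+b^24^n$ and $v_n=b2^n$ satisfy the *mutual recursion*
$$u_{n+1}=3u_n-v_n+v_n^2,\qquad v_{n+1}=2v_n,$$
and the first of them also satisfies the *simple recursion* $u_{n+3}=9u_{n+2}-26u_{n+1}+24u_n$.

A simple recursion has two natural measures of size. Its *depth* says how far back it looks, and its *arity* says how many earlier terms it reads. For a linear system of $k$ sequences, the Cayley–Hamilton theorem bounds both by $k$. We ask what replaces this bound when the updates are polynomials (*polyrec* sequences) or rational functions (*ratrec* sequences).

Clemente, Donten-Bury, Mazowiecki and Pilipczuk [5] conjectured that every ratrec sequence of rational numbers has a simple rational recursion. Their main theorem proves this for *symbolic* sequences, whose initial values are independent variables. For a system over $\mathbb Q$ of dimension $k$ and degree $D$, it bounds the depth, and hence the arity, by $k+1+k^3\log(kD)$.

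**Our results.** We first reduce the bound on the depth and extend it to all fields. Logarithms are binary unless a base is shown, and $e=2.718\ldots$

**Theorem 1.** *Over any field, a symbolic ratrec sequence of dimension $k$ and degree $D$ has a simple recursion of depth at most*
$$k+\binom k2\log(eD).$$
*If the updates are polynomials, it has one of depth at most*
$$k+\binom k2\log D.$$

The second bound cannot be lowered even by one.

**Theorem 2.** *Let $\mathbb F$ be an infinite field of characteristic $p>0$, let $k\geq1$, and let $D>1$ be a power of $p$. There is a symbolic polyrec sequence over $\mathbb F$, of dimension $k$ and degree $D$, all of whose simple recursions have depth at least $k+\binom k2\log_pD$.*

For $p=2$, the two theorems determine the worst-case depth of polynomial systems exactly. Over any infinite field of positive characteristic they give $\Theta(k^2\log D)$, for polynomial and rational systems alike, when $k\ge2$ and $D\geq p$. Over $\mathbb Q$ we have only a linear lower bound on the depth (see Section 6). For the arity we obtain the exact answer over $\mathbb Q$ too.

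**Theorem 3.** *Over any field, a symbolic ratrec sequence $\mathbf F$ of dimension $k$ has a simple recursion of the form*
$$F_{n+t}=R(F_n,\ldots,F_{n+k-1},F_{n+s}),\qquad k\leq s<t.$$
*For every $k\geq2$, arity $k+1$ is necessary already for a polynomial system of degree $2$ over $\mathbb Q$.*

A symbolic recursion may divide by zero once numbers are substituted for the variables. Our last result avoids this while keeping the arity independent of the degree.

**Theorem 4.** *Let $\mathbf u$ be a ratrec sequence over $\mathbb Q$ of dimension $k$, with arbitrary rational initial values. There is $q\geq1$ such that each sequence $\langle u_{qn+c}\rangle_{n\in\mathbb N}$, $0\leq c<q$, has a simple recursion of arity at most $k(k+1)$. Arity $k+1$ suffices if the recursion is required only outside a set of indices of Banach density zero.*

We also show that the number $k+1$ is optimal here, and that the passage to residue classes cannot be avoided.

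**Related work.** The closest work is [5]. From it we take the chain of fields generated by the terms of the sequence, the substitution lemma, and the observation that each proper algebraic step of the chain at least doubles the degree. The gain in Theorem 1 comes from bounding the degree of the whole extension at once, rather than one generator at a time. Such chains are classical in difference algebra [6] and in the realisation theory of polynomial systems [10].

Cadilhac et al. [4] showed that polyrec sequences satisfy polynomial relations between consecutive terms, but need not have simple polynomial recursions. For P-recursive sequences of order $l$ and degree $d$, Teguia Tabuguia and Worrell [13] give relations of order at most $l+d$ that are linear in the last term.

Theorem 3 is in the spirit of Takens' delay embedding theorem [12], but it assumes no genericity of the update or of the observed function. In the proof of Theorem 4 we shrink an exceptional set by intersecting it with its shifts. This idea comes from work on the dynamical Mordell–Lang problem [1].

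## 2 Preliminaries

We write $\mathbb N=\{0,1,\ldots\}$ and use bold letters for sequences. A rational function has *degree at most $D$* if it is a quotient of two polynomials of total degree at most $D$. We always assume $D\geq1$. The degree of a field extension $L\subseteq K$ is denoted by $[K:L]$.

We use the following standard facts; see [3, Ch. V] and [9, §§7, 24–26].

* **(F1)** A subextension of a finitely generated separable extension of $\mathbb F$, such as $\mathbb F(x_1,\ldots,x_k)$, is again finitely generated and separable. For such a field $K$, the space of differentials $\Omega_{K/\mathbb F}$ has dimension $\operatorname{tr\,deg}_{\mathbb F}K$. If $dw_1,\ldots,dw_r$ is a basis of it, then $K$ is finite and separable over $\mathbb F(w_1,\ldots,w_r)$.
* **(F2)** A surjective homomorphism between $\mathbb F$-algebras that are domains of the same finite transcendence degree is injective.
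* **(F3)** If $K$ is finite over $L$ and a set $W$ is algebraically independent over $L$, then $[K(W):L(W)]=[K:L]$.
* **(F4)** (Generic freeness.) If $\mathcal A\subseteq\mathcal B$ are finitely generated domains over a field, then $\mathcal B[1/g]$ is free over $\mathcal A[1/g]$ for some non-zero $g\in\mathcal A$.
* **(F5)** If $\mathcal A\subseteq\mathcal B$ is a flat local inclusion of local rings, then $I\mathcal B\cap\mathcal A=I$ for every ideal $I$ of $\mathcal A$.

## 3 Systems and simple recursions

**Definition 5.** A *ratrec system* over $\mathbb F$ of dimension $k$ and degree $D$ is a tuple $f=(P_1,\ldots,P_k)$ of rational functions over $\mathbb F$ in $k$ variables, each of degree at most $D$. An *orbit* is a sequence of $k$-tuples over an extension of $\mathbb F$ with $z_{n+1}=f(z_n)$, such that no denominator of $f$ vanishes at any $z_n$. The first coordinates of an orbit form a *ratrec sequence*. It is *polyrec* if the $P_i$ are polynomials. It is *symbolic* if $z_0$ is a tuple of independent variables $\mathbf x=(x_1,\ldots,x_k)$, in which case we denote its terms by $F_n\in\mathbb F(\mathbf x)$.

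**Definition 6.** A *simple recursion* for $\mathbf u$, of *depth* $t$ and *arity* $a$, consists of shifts $0\leq s_1<\cdots<s_a<t$ and a fraction $R=A/B$ of polynomials over $\mathbb F$ such that, for every $n\in\mathbb N$,
$$B(u_{n+s_1},\ldots,u_{n+s_a})\neq0\qquad\text{and}\qquad u_{n+t}=R(u_{n+s_1},\ldots,u_{n+s_a}).$$

If these conditions hold for all $n\geq n_0$, then adding $n_0$ to $t$ and to every $s_i$ makes them hold for all $n$. So initial segments do not affect the arity.

The next example proves the lower bounds on arity announced in the introduction.

**Example 7.** Let $k\geq2$, let $p_1,\ldots,p_{k-1}$ be distinct odd primes, and let $a_1,\ldots,a_{k-1},b$ be variables. Put
$$G_n=\sum_{i=1}^{k-1}a_ip_i^n+b2^n+b^24^n.$$
The tuples $(G_n,a_2p_2^n,\ldots,a_{k-1}p_{k-1}^n,b2^n)$ form an orbit of a quadratic polynomial system, because
$$G_{n+1}=p_1G_n+\sum_{i=2}^{k-1}(p_i-p_1)a_ip_i^n+(2-p_1)b2^n+(4-p_1)(b2^n)^2.$$
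The initial values are algebraically independent, so $\mathbf G$ is symbolic up to renaming.

We claim that $G_t\notin\mathbb Q(G_{s_1},\ldots,G_{s_k})$ whenever $s_1,\ldots,s_k,t$ are distinct. Each $G_s$ is a linear form in
$$v=(a_1,\ldots,a_{k-1},b,b^2).$$
By Descartes' rule of signs, every square matrix $(\lambda_j^{s_i})$ with distinct positive bases and distinct exponents is invertible. Hence the forms $G_{s_1},\ldots,G_{s_k}$ have a common rational zero $\xi=(\alpha_1,\ldots,\alpha_{k-1},\beta,\gamma)$ with $\beta\neq0$, and the form $G_t$ does not vanish at $\xi$.

Put $w=(\gamma-2\beta b)/\beta^2$. The automorphism given by $a_i\mapsto a_i+\alpha_iw$ and $b\mapsto\gamma/\beta-b$ sends $v$ to $v+w\xi$. It fixes every $G_{s_i}$ and moves $G_t$, which proves the claim. Thus $\mathbf G$ has no simple recursion of arity at most $k$.

Now let $\mathbf u$ be obtained by setting $a_i=b=1$. Then $u_{n+s}$ is the value of $G_s$ at $(p_1^n,\ldots,p_{k-1}^n,2^n)$. A non-zero polynomial vanishes at only finitely many of these points, since one of its monomials dominates the others. So a recursion of arity at most $k$ cannot hold for $\mathbf u$, with non-zero denominator, even at infinitely many indices. This shows that $k+1$ is optimal in Theorem 4.

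## 4 Degrees of field extensions

In this section we prove Theorems 1 and 3. Fix a symbolic ratrec sequence $\mathbf F$ of dimension $k$ and degree $D$, with orbit $z_0=\mathbf x,z_1,z_2,\ldots$

### 4.1 The field generated by a tail

The shift need not preserve non-vanishing of denominators, because the update map need not be dominant. We therefore pass to a tail on which the shift is injective.

**Lemma 8.** *Let $\rho\leq k$ be the transcendence degree of $\mathbb F(F_0,F_1,\ldots)$. There is $j\in\mathbb N$ such that $K=\mathbb F(F_j,F_{j+1},\ldots)$ has transcendence degree $\rho-j$ and has an $\mathbb F$-endomorphism $\sigma$ with $\sigma(F_n)=F_{n+1}$ for all $n\geq j$.*

*Proof.* We begin with the substitution argument of [5]. The fractions $a/b\in\mathbb F(\mathbf x)$ with $b(z_1)\neq0$ form a local ring, on which the substitution $\mathbf x\mapsto z_1$ is a homomorphism $\sigma$. By induction, the entries of $z_n$ lie in this ring and $\sigma(z_n)=z_{n+1}$. Indeed, if this holds for $n$ and $B$ is a denominator of the system, then $\sigma(B(z_n))=B(z_{n+1})\neq0$, so $B(z_n)$ is a unit.

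Let $\mathcal A_i=\mathbb F[F_i,F_{i+1},\ldots]$. Then $\sigma$ maps $\mathcal A_i$ onto $\mathcal A_{i+1}$. From $\mathcal A_i$ to $\mathcal A_{i+1}$ the transcendence degree drops by zero or one. Let $j$ be the first index at which it does not drop. Then $\mathcal A_j$ has transcendence degree $\rho-j$. By (F2), $\sigma$ is injective on $\mathcal A_j$, so it extends to the fraction field $K$. ∎

**Lemma 9.** *Let $K=\mathbb F(v_0,v_1,\ldots)$ be finitely generated and separable over $\mathbb F$, of transcendence degree $r$. Suppose that an $\mathbb F$-endomorphism $\sigma$ of $K$ satisfies $\sigma(v_n)=v_{n+1}$ for all $n$. Then $K$ is finite and separable over $L=\mathbb F(v_0,\ldots,v_{r-1})$. Moreover, with $\Delta=[K:L]$:*

1. *$v_d\in\mathbb F(v_0,\ldots,v_{d-1})$ for some $d\leq r+\log\Delta$;*
2. *there are at most $\Delta^{\log\Delta}$ fields between $L$ and $K$.*

*Proof.* The differentials $dv_n$ span $\Omega_{K/\mathbb F}$. Let $i$ be least such that $dv_i$ is a linear combination of its predecessors. The endomorphism $\sigma$ acts on differentials by $a\,db\mapsto\sigma(a)\,d\sigma(b)$. Applying it repeatedly shows that every later $dv_n$ is also a combination of its predecessors. So $dv_0,\ldots,dv_{i-1}$ is a basis. By (F1), we have $i=r$, and $K$ is finite and separable over $L$.

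For (1), take the least $d\geq r$ with $v_d\in\mathbb F(v_0,\ldots,v_{d-1})$. Adjoining each of $v_r,\ldots,v_{d-1}$ in turn at least doubles the degree over $L$. Hence $2^{d-r}\leq\Delta$.

For (2), let $G$ be the Galois group of the normal closure of $K$ over $L$, and let $H$ be the subgroup fixing $K$. Intermediate fields correspond to groups between $H$ and $G$. Each such group is generated by $H$ and at most $\log\Delta$ of its $\Delta$ left cosets, since adjoining a new coset at least doubles the order. ∎

### 4.2 Upper bound

It remains to estimate $\Delta$. Let $z=(\zeta_1,\ldots,\zeta_k)$ be a tuple in an extension of a field $E$, and let $h=\operatorname{tr\,deg}_EE(z)$. Let $E[z]_{\leq N}$ be the $E$-span of the monomials in $z$ of degree at most $N$. For large $N$ its dimension is a polynomial in $N$ of degree $h$, the affine Hilbert polynomial [7, Ch. 9]. Write the leading term as
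$$\mu_E(z)\,N^h/h!.$$
In particular, $\mu_E(z)=[E(z):E]$ when $h=0$.

We need two inequalities. The first is a form of Bézout's inequality. The second counts standard monomials, in the manner of [11].

**Lemma 10.** *Let $g_1,\ldots,g_h$ be a transcendence basis of $E(z)$ over $E$, where $g_i$ is the value at $z$ of a rational function over $E$ of degree at most $d_i$. Then*
$$[E(z):E(g_1,\ldots,g_h)]\leq d_1\cdots d_h\cdot\mu_E(z).$$

*Proof.* By induction on $h$, it suffices to prove $\mu_{E(g)}(z)\leq d\,\mu_E(z)$ when $g=a(z)/b(z)$ is transcendental over $E$ and $a,b$ have degree at most $d$.

Let $H(N)=\dim_EE[z]_{\leq N}$. For a new variable $y$, let $V_N$ be the $E(y)$-span of $E[z]_{\leq N}$ in $E(z)(y)$. It has dimension $H(N)$. Substituting $g$ for $y$ identifies $E(y)$ with $E(g)$ and maps $V_N$ onto $E(g)[z]_{\leq N}$. The kernel contains $(a(z)-yb(z))V_{N-d}$, which has dimension $H(N-d)$. Therefore
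$$\dim_{E(g)}E(g)[z]_{\leq N}\leq H(N)-H(N-d).$$
For large $N$ both sides are polynomials of degree $h-1$. Comparing leading coefficients gives the claim. ∎

**Lemma 11.** *Write $z_I=(\zeta_i)_{i\in I}$. Then*
$$\mu_E(z)\leq\sum_I\,[E(z):E(z_I)],$$
*where $I$ ranges over the sets for which $z_I$ is a transcendence basis of $E(z)$ over $E$.*

*Proof.* Order the monomials in $y_1,\ldots,y_k$ by degree and then lexicographically. Call a monomial *standard* if its value at $z$ is not an $E$-linear combination of the values of smaller monomials. The values of the standard monomials of degree at most $N$ form a basis of $E[z]_{\leq N}$.

Non-standard monomials are closed under multiplication by monomials. By Dickson's lemma, they are the multiples of finitely many monomials. Let $c\geq1$ bound the exponents in these.

For $I\subseteq\{1,\ldots,k\}$ and a monomial $\nu$ in the variables outside $I$ with all exponents below $c$, define the *cone*
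$$C(I,\nu)=\Big\{\nu\prod_{i\in I}y_i^{\alpha_i}\ :\ \alpha_i\geq c\Big\}.$$
The cones partition the monomials, and each cone is entirely standard or entirely non-standard. A cone contains asymptotically $N^{|I|}/|I|!$ monomials of degree at most $N$. Hence $\mu_E(z)$ is the number of standard cones with $|I|=h$.

Fix a set $I$ of size $h$ that has a standard cone. Since the values of standard monomials are linearly independent, $z_I$ is algebraically independent. Moreover, the values $\nu(z)$, over all standard cones $C(I,\nu)$, are linearly independent over $E(z_I)$. Otherwise, clearing denominators and multiplying by $\prod_{i\in I}\zeta_i^c$ would give a linear relation between values of standard monomials. So $I$ has at most $[E(z):E(z_I)]$ standard cones. ∎

**Lemma 12.** *Let $\rho\geq1$. Suppose that $F_0,\ldots,F_{\rho-1}$, together with a set $J\subseteq\{x_2,\ldots,x_k\}$, form a transcendence basis of $\mathbb F(\mathbf x)$. Then*
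$$[\mathbb F(\mathbf x):\mathbb F(J,F_0,\ldots,F_{\rho-1})]\leq(eD)^{\binom k2}.$$
*For polynomial updates the bound is $D^{\binom k2}$.*

*Proof.* For polynomial updates, $F_n$ has degree at most $D^n$. Lemma 10 with $z=\mathbf x$ and $E=\mathbb F$ gives the bound $D^{0+1+\cdots+(\rho-1)}\leq D^{\binom k2}$.

For rational updates we follow the orbit one step at a time, which avoids taking a common denominator. For $0\leq n<\rho$, put
$$E_n=\mathbb F(J,F_0,\ldots,F_n),\qquad h_n=\rho-1-n.$$
The field $E_n(z_n)$ contains all terms of $\mathbf F$. So it has transcendence degree $h_n$ over $E_n$, and $\mathbb F(\mathbf x)$ is finite over it. Define
$$\Delta_n=[\mathbb F(\mathbf x):E_n(z_n)]\cdot\mu_{E_n}(z_n).$$
Then $\Delta_0=1$, and $\Delta_{\rho-1}$ is the degree we want to bound.

Let $n\geq1$. By Lemma 11,
$$\Delta_n\leq\sum_I\,[\mathbb F(\mathbf x):E_n((z_n)_I)].$$
Each $I$ in this sum has size $h_n$. It does not contain $1$, because the first entry $F_n$ of $z_n$ lies in $E_n$. Furthermore,
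$$E_n((z_n)_I)=E_{n-1}\big(P_i(z_{n-1}):i\in I\cup\{1\}\big).$$
The $h_n+1$ generators on the right form a transcendence basis of $E_{n-1}(z_{n-1})$ over $E_{n-1}$. By Lemma 10, each summand is therefore at most $D^{h_n+1}\Delta_{n-1}$. Thus
$$\Delta_n\leq\binom{k-1}{h_n}D^{h_n+1}\Delta_{n-1},\qquad\text{and so}\qquad\Delta_{\rho-1}\leq D^{\binom k2}\prod_{h=0}^{k-1}\binom{k-1}h.$$
The products $\Pi_m=\prod_{h=0}^m\binom mh$ satisfy $\Pi_0=1$ and $\Pi_m/\Pi_{m-1}=m^m/m!\leq e^m$. Hence $\Pi_{k-1}\leq e^{\binom k2}$. ∎

*Proof of Theorem 1.* Take $\rho,j,K,\sigma$ from Lemma 8. By (F1), Lemma 9 applies to $v_n=F_{j+n}$, with $r=\rho-j$ and $L=\mathbb F(F_j,\ldots,F_{\rho-1})$.

All terms of $\mathbf F$ are algebraic over $\mathbb F(F_0,\ldots,F_{\rho-1})$, so these $\rho$ elements are algebraically independent. Complete them to a transcendence basis of $\mathbb F(\mathbf x)$ by a set $J$ of variables. By (F3) with $W=J\cup\{F_0,\ldots,F_{j-1}\}$,
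$$\Delta=[K:L]=[K(W):L(W)]\leq[\mathbb F(\mathbf x):\mathbb F(J,F_0,\ldots,F_{\rho-1})].$$
Thus $\Delta$ obeys the bounds of Lemma 12.

By Lemma 9(1), there are $d\leq r+\log\Delta$ and polynomials $A,B$ over $\mathbb F$ such that
$$F_{j+d}=\frac{A(F_j,\ldots,F_{j+d-1})}{B(F_j,\ldots,F_{j+d-1})}$$
with a non-zero denominator. Apply $\sigma^n$. Since $\sigma$ is injective on $K$, the denominator stays non-zero. We obtain a simple recursion of depth $j+d\leq\rho+\log\Delta\leq k+\log\Delta$. ∎

*Proof of Theorem 3.* Keep the notation of the previous proof. For $n\geq k$, the field $L(F_n)$ lies between $L$ and $K$. By Lemma 9(2), there are
$$k\leq s<t\leq k+\Delta^{\log\Delta}$$
with $L(F_s)=L(F_t)$. Then $F_t$ is a rational function of $F_j,\ldots,F_{\rho-1}$ and $F_s$. Applying $\sigma^n$ gives the required recursion, since $\rho\leq k$. Optimality was shown in Example 7. ∎

## 5 Rational initial values

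We now prove Theorem 4. Let $z_n\in\mathbb Q^k$ be an orbit of a ratrec system $f$ over $\mathbb Q$, with first coordinates $\mathbf u$. Closures and dimensions refer to the Zariski topology on $\mathbb Q^k$.

### 5.1 Irreducible orbits

Call an orbit *irreducible* if all its tails $\{z_n:n\geq m\}$, $m\in\mathbb N$, have the same closure, and this closure is irreducible. The following reduction is standard.

**Lemma 13.** *There are $n_0$ and $q\geq1$ such that, for every $c\geq n_0$, the sequence $\langle z_{c+qn}\rangle_{n\in\mathbb N}$ is an irreducible orbit of a ratrec system of dimension $k$.*

*Proof.* The closures of the tails decrease, so from some $n_0$ on they equal one set $X$. Let $X_1,\ldots,X_q$ be its irreducible components, with $z_{n_0}\in X_1$. Let $U$ be the open set on which no denominator of $f$ vanishes.

By density, each $X_i$ meets $U$, and $f(X\cap U)\subseteq X$. The set $f(X_i\cap U)$ is irreducible, so it lies in some component $X_{\pi(i)}$. Hence $z_{n_0+n}\in X_{\pi^n(1)}$. Every tail is dense in $X$, so every index occurs infinitely often among the $\pi^n(1)$. Thus $\pi$ is a cycle of length $q$.

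Split any tail beyond $n_0$ into its $q$ residue classes. Their closures cover $X$ and are contained in $X_1,\ldots,X_q$ respectively, in some order. They are therefore exactly the components.

Finally, each residue class is an orbit of $f^q$. This map can be written with denominators that vanish at no $z_n$, because fractions with this property are closed under composition with $f$. ∎

Initial segments do not affect the arity. So it suffices to prove Theorem 4 with $q=1$ for an irreducible orbit. Fix such an orbit, with closure $X$.

Let $\mathcal O$ be the ring of sequences $n\mapsto a(z_n)/b(z_n)$, where $a,b$ are polynomials over $\mathbb Q$ and $b$ vanishes at no $z_n$. We write $w(n)$ for the $n$th term of $w\in\mathcal O$. The ring $\mathcal O$ is a localisation of the coordinate ring of $X$. Hence it is a domain, and its fraction field is finitely generated of transcendence degree at most $k$.

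The shift $\sigma$ maps $\mathcal O$ into itself. An element that vanishes on a tail is zero, by density. So $\sigma$ is injective and extends to the fraction field.

Apply Lemma 9 to $v_i=\sigma^i(\mathbf u)\in\mathcal O$. We get $r\leq k$ and $L=\mathbb Q(v_0,\ldots,v_{r-1})$ such that only finitely many fields have the form $L(v_t)$. Hence there is a finite set $T\subseteq\mathbb N$ such that
$$\text{every } v_t \text{ belongs to } L(v_s) \text{ for some } s\in T.\tag{1}$$
For $s\in T$, put $\mathcal A_s=\mathbb Q[v_0,\ldots,v_{r-1},v_s]$.

### 5.2 Avoiding division by zero

We first show that a single element of $\mathcal O$ controls the denominators of all the $v_t$.

**Lemma 14.** *There is a non-zero $g\in\mathcal O$ with the following property. If $s\in T$, $w\in\mathcal O\cap L(v_s)$ and $g(n)\neq0$, then some $b\in\mathcal A_s$ satisfies $bw\in\mathcal A_s$ and $b(n)\neq0$.*

*Proof.* It suffices to find $g$ for each $s$ separately and take the product. Let $\mathcal A=\mathcal A_s$, and let $\mathcal B\subseteq\mathcal O$ be the algebra generated by $\mathcal A$ and the $k$ coordinate sequences. Take $g$ from (F4).

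Suppose $g(n)\neq0$. Localise $\mathcal A$ and $\mathcal B$ by inverting their elements that are non-zero at $n$, and call the results $\mathcal A'$ and $\mathcal B'$. Then $\mathcal A'\subseteq\mathcal B'$ is a flat local inclusion, and $\mathcal O\subseteq\mathcal B'$. Write $w=a_1/a_2$ with $a_1,a_2\in\mathcal A$. By (F5),
$$a_1\in a_2\mathcal B'\cap\mathcal A'=a_2\mathcal A'.$$
Hence $w\in\mathcal A'$, as required. ∎

**Lemma 15.** *For every non-zero $g\in\mathcal O$ there are $t_1,\ldots,t_k\in\mathbb N$ such that $g(n+t_1)=\cdots=g(n+t_k)=0$ holds for only finitely many $n$.*

*Proof.* If the orbit repeats a point, then $X$ is finite and irreducible, hence a point. In that case $g$ is a non-zero constant. So assume that the $z_n$ are distinct.

Given $t_1,\ldots,t_i$, let $Y_i$ be the closure of
$$\{z_n:g(n+t_1)=\cdots=g(n+t_i)=0\}.$$
We choose the shifts so that $\dim Y_i\leq k-i$. This holds for $Y_0=X$.

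For each irreducible component $C$ of $Y_i$, pick $n_C$ with $z_{n_C}\in C$. The product $\prod_C\sigma^{n_C}(g)$ is non-zero, because $\mathcal O$ is a domain and $\sigma$ is injective. So there is $t_{i+1}$ with $g(n_C+t_{i+1})\neq0$ for every $C$. The numerator of $\sigma^{t_{i+1}}(g)$ vanishes on $Y_{i+1}$, but it vanishes identically on no component of $Y_i$. Hence the dimension drops, unless $Y_i$ is already empty.

It follows that $Y_k$ is finite, which proves the lemma. ∎

*Proof of Theorem 4.* Take $g$ from Lemma 14 and $t_1,\ldots,t_k$ from Lemma 15. Choose $t>\max_it_i+\max(T\cup\{r\})$. By (1), there are $s_i\in T$ with $v_{t-t_i}\in L(v_{s_i})$. Put
$$S=\bigcup_{i=1}^k\big(t_i+\{0,\ldots,r-1,s_i\}\big),\qquad\mathcal A=\mathbb Q[v_s:s\in S].$$
Then $|S|\leq k(k+1)$ and $\max S<t$. Consider the ideal of possible denominators,
$$I=\{b\in\mathcal A:bv_t\in\mathcal A\}.$$

For every large $n$ there is $i$ with $g(n+t_i)\neq0$. Lemma 14 gives $b\in\mathcal A_{s_i}$ with $bv_{t-t_i}\in\mathcal A_{s_i}$ and $b(n+t_i)\neq0$. Then $\sigma^{t_i}(b)$ belongs to $I$ and is non-zero at $n$.

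We combine these denominators by a sum of squares, as is usual in real algebraic geometry [2, §3.2]. Let $b_1,\ldots,b_l$ generate $I$. The element $B=b_1^2+\cdots+b_l^2$ lies in $I$ and is non-zero at every large $n$. Both $B$ and $Bv_t$ are polynomials in the $v_s$ with $s\in S$. Their quotient gives a recursion of arity $|S|$, valid for all large $n$. By the remark after Definition 6, this proves the first assertion.

For the second assertion, choose $s\in T$ with $v_t\in L(v_s)$, and repeat the argument with $\mathcal A=\mathcal A_s$. This gives a recursion of arity at most $k+1$, valid at every $n$ with $g(n)\neq0$.

By a theorem of Bell, Ghioca and Tucker [1], the times at which a well-defined orbit of a rational map visits a subvariety form a finite union of arithmetic progressions together with a set of Banach density zero. This applies to the zeros of $g$. If they contained an infinite progression of difference $d$, then the non-zero element $g\,\sigma(g)\cdots\sigma^{d-1}(g)$ would vanish on a tail, which is impossible. So the zeros of $g$ have Banach density zero. ∎

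### 5.3 Obstacles to a single recursion of small arity

The residue classes in Theorem 4 are necessary.

**Proposition 16.** *For every $q\geq1$ there is a polyrec sequence of rational numbers, of dimension $4$, that has no simple recursion of arity less than $q$.*

*Proof.* Let $u_n=n!$ if $q$ divides $n$, and $u_n=0$ otherwise. This sequence is polyrec, with auxiliary sequences $n$, $n!$ and $n\bmod q$. Indeed, every function on $\{0,\ldots,q-1\}$ is given by an interpolation polynomial.

Suppose that $A/B$ is a simple recursion with shifts $s_1<\cdots<s_a<t$, where $a<q$. For some $n$, none of the numbers $n+s_i$ is divisible by $q$. Hence $B(0,\ldots,0)\neq0$.

Now let $n\equiv-t\pmod q$, and put $p_s(y)=(y+1)\cdots(y+s)$. Then $u_{n+t}=n!\,p_t(n)$ and $u_{n+s_i}=\varepsilon_i\,n!\,p_{s_i}(n)$, where $\varepsilon_i\in\{0,1\}$ does not depend on $n$. So the polynomial
$$Z\,p_t(y)\,B\big(\varepsilon_1Zp_{s_1}(y),\ldots,\varepsilon_aZp_{s_a}(y)\big)-A\big(\varepsilon_1Zp_{s_1}(y),\ldots,\varepsilon_aZp_{s_a}(y)\big)$$
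vanishes at $(y,Z)=(n,n!)$ for infinitely many $n$. Since $n!$ outgrows every polynomial, it is the zero polynomial. Its coefficient at $Z$ shows that $B(0,\ldots,0)\,p_t$ is a linear combination of $p_{s_1},\ldots,p_{s_a}$. This is impossible, because $p_t$ has larger degree than all of them. ∎

## 6 Conclusion

For symbolic sequences, the analogues of the Cayley–Hamilton bound that hold over all fields are arity $k+1$ and, for polynomial updates, depth $k+\binom k2\log D$. Both are attained. Two questions remain unanswered here.

The first is the optimal depth in characteristic zero. For $k\geq2$, consider the system $(x_2^2,x_3,\ldots,x_k,\eta(x_2))$ over $\mathbb Q$, where $\eta(y)=(y+1)/(y-1)$. Its first $2k-1$ outputs are
$$x_1,\ x_2^2,\ldots,x_k^2,\ \eta(x_2)^2,\ldots,\eta(x_k)^2.$$
The automorphism $x_k\mapsto-x_k$ moves only the last of them, so depth at least $2k-1$ is necessary. We do not know whether the depth over $\mathbb Q$ is bounded in terms of $k$ alone.

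The second is whether arity $k+1$ suffices in Theorem 4 with no exceptional indices. By our proof, it does whenever the non-zero elements of $\mathcal O$ have finitely many zeros. This is what the dynamical Mordell–Lang conjecture for rational maps predicts.

## A The depth bound is attained

We prove Theorem 2. Write $D=p^\delta$ with $\delta\geq1$, and put
$$M=\sum_{i=0}^{k-1}(i\delta+1)=k+\binom k2\delta.$$
We build a system whose update commutes with addition, together with an orbit whose output begins with exactly $M-1$ zeros. Adding this orbit to the symbolic one then changes no output before time $M-1$.

### A.1 Additive systems

An *additive polynomial* has the form $\sum_lc_ly^{p^l}$ [8, Ch. 1]. Its *height* is the largest $l$ with $c_l\neq0$, or $-\infty$ for the zero polynomial. Additive polynomials commute with addition. They are closed under composition, and composition adds heights.

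Since $\mathbb F$ is infinite, we can choose $\theta_0,\ldots,\theta_{k-1}\in\mathbb F$ such that the elements
$$\theta_i^{p^l},\qquad0\leq i<k,\quad0\leq l\leq(k-1)\delta,$$
are non-zero and pairwise distinct. Let $\mathbb F'$ be the perfect closure of $\mathbb F$.

We number the coordinates from $0$, so that $\mathbf u^{(0)}$ is the output. Consider triangular systems
$$u^{(j)}_{n+1}=\theta_ju^{(j)}_n+\sum_{j<i<k}\varphi_{ji}\big(u^{(i)}_n\big),\qquad0\leq j<k,\tag{2}$$
where the $\varphi_{ji}$ are additive polynomials of height at most $\delta$. Such a system has degree at most $D$, and a sum of its orbits is an orbit.

**Lemma 17.** *For $0\leq i<k$, let $\alpha_i$ be an additive polynomial over $\mathbb F'$ of height exactly $i\delta$. Some system (2) over $\mathbb F'$ has an orbit over $\mathbb F'$ with output*
$$u^{(0)}_n=\sum_{i=0}^{k-1}\alpha_i(\theta_i^n).$$

*Proof.* We choose the columns $(\varphi_{0i},\ldots,\varphi_{i-1,i})$ for $i=1,\ldots,k-1$ in turn, so that:

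* some orbit that vanishes in all coordinates above $i$ has output $\alpha_i(\theta_i^n)$;
* $\varphi_{i-1,i}$ has height exactly $\delta$.

Later columns do not affect such an orbit. For $i=0$, the sequence $(\alpha_0(\theta_0^n),0,\ldots,0)$ is an orbit, because $\alpha_0$ is linear. The sum of these $k$ orbits will prove the lemma.

*The form of the orbit.* Suppose that the columns before $i$ have been chosen. We look for an orbit with $u^{(j)}_n=\beta_j(\theta_i^n)$ for $j\leq i$, where the $\beta_j$ are additive and $\beta_i(y)=y$. Equations (2) hold provided that
$$\beta_j(\theta_iy)-\theta_j\beta_j(y)=\varphi_{ji}(y)+\sum_{j<m<i}\varphi_{jm}(\beta_m(y)),\qquad0\leq j<i.\tag{3}$$
The left-hand side multiplies the coefficient of $y^{p^l}$ in $\beta_j$ by $\theta_i^{p^l}-\theta_j$. This factor is non-zero for $l\leq(k-1)\delta$. So for any choice of column $i$, equations (3) successively determine unique polynomials $\beta_{i-1},\ldots,\beta_0$, with $\beta_j$ of height at most $(i-j)\delta$. Each $\beta_j$ has the same height as the right-hand side of its equation. The resulting map
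$$\Phi\colon(\varphi_{0i},\ldots,\varphi_{i-1,i})\mapsto\beta_0$$
is a homomorphism of additive groups.

*The image of $\Phi$.* Take a column whose only non-zero entry is $\varphi_{ji}=cy^{p^l}$, where $l\leq\delta$. Then $\beta_m=0$ for $j<m<i$, and $\beta_j$ has height $l$. For $m=j-1,\ldots,0$, the term $\varphi_{m,m+1}(\beta_{m+1})$ has strictly larger height than the other terms on the right-hand side of the equation for $\beta_m$. This holds because $\varphi_{m,m+1}$ has height exactly $\delta\geq1$. Thus the height grows by $\delta$ at each step.

It follows that $\beta_0$ has height $l+j\delta$ and leading coefficient $\gamma c^{p^{j\delta}}$, where $\gamma\neq0$ does not depend on $c$. The numbers $l+j\delta$ cover $0,\ldots,i\delta$. Since $\mathbb F'$ is perfect, the leading coefficient can be any non-zero element. By cancelling leading terms one at a time, we see that the image of $\Phi$ contains every additive polynomial of height at most $i\delta$. Choose column $i$ so that $\beta_0=\alpha_i$.

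*The height of $\varphi_{i-1,i}$.* If this height were less than $\delta$, then downward induction in (3) would show that $\beta_j$ has height less than $(i-j)\delta$ for every $j<i$. For $j=0$ this contradicts the assumption on $\alpha_i$. So both requirements on column $i$ are met. ∎

### A.2 A long run of zeros

*Proof of Theorem 2.* The set
$$\Lambda=\{\theta_i^{p^l}:0\leq i<k,\ 0\leq l\leq i\delta\}$$
has exactly $M$ elements. Define
$$a(\lambda)=\prod_{\lambda'\in\Lambda\setminus\{\lambda\}}(\lambda-\lambda')^{-1},\qquad w_n=\sum_{\lambda\in\Lambda}a(\lambda)\lambda^n.$$
For $n<M$, the element $w_n$ is the coefficient of $y^{M-1}$ in the Lagrange interpolation of $y^n$ on $\Lambda$. Therefore
$$w_0=\cdots=w_{M-2}=0,\qquad w_{M-1}=1.\tag{4}$$

The additive polynomial
$$\alpha_i(y)=\sum_{l=0}^{i\delta}a\big(\theta_i^{p^l}\big)\,y^{p^l}$$
has height exactly $i\delta$, and $w_n=\sum_i\alpha_i(\theta_i^n)$. By Lemma 17, $\mathbf w$ is the output of an orbit of an additive system over $\mathbb F'$.

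Apply a sufficiently high power of the Frobenius automorphism to the coefficients of this system and to the orbit. The coefficients and the initial point then lie in $\mathbb F$. The degree of the system is unchanged, and (4) still holds. Call the new initial point $c\in\mathbb F^k$.

Let $\mathbf F$ be the symbolic sequence of this system over $\mathbb F$. By additivity,
$$F_n(\mathbf x+c)=F_n(\mathbf x)+F_n(c).$$
By (4), the automorphism $\mathbf x\mapsto\mathbf x+c$ of $\mathbb F(\mathbf x)$ fixes $F_0,\ldots,F_{M-2}$ and sends $F_{M-1}$ to $F_{M-1}+1$. Hence
$$F_{M-1}\notin\mathbb F(F_0,\ldots,F_{M-2}).$$
A simple recursion of depth $t\leq M-1$, applied at $n=M-1-t$, would contradict this. So every simple recursion for $\mathbf F$ has depth at least $M=k+\binom k2\log_pD$. ∎
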